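\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\F}{\mathcal F}
\newcommand{\hx}{\hat\chi}
\newcommand{\uA}{\underline A}
\newcommand{\eps}{\varepsilon}

\title{Sharp Concentration and Normal Approximation\\ for Descent Functions of Young Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every descent function of a random standard Young tableau, of any straight or skew shape, is shown to satisfy Bernstein and Berry--Esseen inequalities, with its true variance and with absolute constants. Necessary and sufficient conditions are given for concentration around the mean and, for straight shapes, for asymptotic normality. The proofs rest on a cluster expansion of irreducible characters and on a correlation inequality for skew tableaux.
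\end{abstract}

\section{Introduction}

\subsection{Background}

A descent function is a weighted count of the descents of a standard Young tableau. The basic examples are the descent number and the major index. Adin and Roichman [AR] computed the mean of a descent function on tableaux of a fixed shape $\lambda\vdash n$. They also proved that the relative deviation from the mean is $O(n^{-1/2+\eps})$ with probability tending to $1$, provided that $\lambda_1/n$ stays away from $1$ and that the weights have strictly polynomial growth. H\"ast\"o [H] gave an explicit formula for the variance and determined when the normalized variance is bounded. He pointed out that the exact condition for concentration remained unknown.

More is known about the two basic examples. On a straight shape the generating polynomial of the descent number has real roots [Br], so the descent number is distributed as a sum of independent indicators. Billey, Konvalinka and Swanson [BKS] classified the limit laws of the major index on straight shapes and on block diagonal skew shapes. M\'eliot and Nikeghbali [MN] proved sharp large deviation estimates for the major index on straight shapes converging in the Thoma simplex, and a Berry--Esseen bound when $\lambda_1,\lambda_1'\le n/2$. These results depend on product formulas, which are not available for general weights or general skew shapes.

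In this paper we treat all weights and all shapes.

\subsection{Main Results}

Let $\theta$ be a skew shape, possibly straight, with $n$ cells, and let $T$ be a uniformly random standard tableau of shape $\theta$. Its descent set $D(T)$ consists of the entries $i$ for which $i+1$ lies in a lower row than $i$. For real weights $f=(f_1,\dots,f_{n-1})$ put
\[
d_f:=\sum_{i\in D(T)}f_i,\qquad \tilde d_f:=d_f-E[d_f],\qquad \sigma^2:=\Var[d_f],\qquad d_f^*:=\tilde d_f/\sigma .
\]
The weights $f_i=1$ give the descent number $\des$, and $f_i=i$ give the major index. The letters $C,c$ denote positive absolute constants, which may change from one occurrence to the next, and $\asymp$ means equality up to such factors. $\Phi$ is the standard normal distribution function.

\begin{main}
For every skew shape and every $f$ with $\sigma>0$,
\[
\Pr\big[|\tilde d_f|\ge x\big]\le 2\exp\Big(-\frac{c\,x^2}{\sigma^2+\|f\|_\infty x}\Big)\qquad(x\ge0)
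\]
and
\[
\sup_x\big|\Pr[d_f^*\le x]-\Phi(x)\big|\le C\,\frac{\|f\|_\infty}{\sigma}.
\]
\end{main}

\noindent See Theorems 5.2 and 6.1. The second bound has the optimal order whenever $f$ takes values in $\{0,\pm1\}$ and $\sigma\ge1$, since $d_f$ then has an atom of mass at least $c/\sigma$.

Let $L$ and $L'$ be the lengths of the longest row and the longest column of $\theta$, and set
\[
m:=n-\max(L,L'),\qquad \bar f:=\frac1{n-1}\sum_i f_i,\qquad g_i:=f_i-\bar f,\qquad V:=\Var[\des].
\]
For a straight shape let $k$ be the number of cells lying in neither the first row nor the first column. We shall see that for $n\ge24$
\[
\sigma^2\asymp\frac mn\|g\|_2^2+V\bar f^{\,2},\qquad\text{and}\qquad V\asymp\frac{km}n\ \text{ for straight shapes.}\tag{1.1}
\]
Part (i) of the next theorem supplies the condition missing from [H].

\begin{main}
Consider any sequence of shapes and weights with $n\to\infty$.
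\begin{itemize}
\item[(i)] Let the shapes be skew, $f\ge0$ and $E[d_f]>0$. Then $d_f/E[d_f]\to1$ in probability if and only if
\[
\frac mn\sum_i\min\Big(\frac{|g_i|}{E[d_f]},\frac{g_i^2}{E[d_f]^2}\Big)\to0.\tag{1.2}
\]
\item[(ii)] Let the shapes be straight and $\sigma>0$. If $m\to\infty$, then $d_f^*\Rightarrow N(0,1)$ if and only if, for every $\eps>0$,
\[
\frac1{\sigma^2}\Big(\frac mn\sum_{|g_i|>\eps\sigma}g_i^2+V\bar f^{\,2}\,\mathbf 1_{|\bar f|>\eps\sigma}\Big)\to0.\tag{1.3}
\]
If $m$ is constant, then $d_f^*\Rightarrow N(0,1)$ if and only if the empirical distribution of the numbers $g_i/\sigma$ tends to $N(0,1/m)$.
\end{itemize}
\end{main}

\noindent See Theorems 5.3 and 6.3. On passing to subsequences, (ii) covers all sequences of straight shapes. For a hook, $D(T)$ is a uniformly random subset of given size, and (1.3) is H\'ajek's criterion for sampling without replacement [Ha].

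Behind these results is a zero-free region which does not depend on the shape.

\begin{main}
For every straight shape, $\sum_T\prod_{i\in D(T)}z_i\neq0$ whenever all the complex numbers $z_i$ satisfy $|z_i-1|\le c$. For every $f$, the cumulants of $d_f$ satisfy
\[
|\kappa_r(d_f)|\le r!\,(C\|f\|_\infty)^{r-2}\sigma^2\qquad(r\ge3),\tag{1.4}
\]
and for $1\le x\le c\sigma/\|f\|_\infty$
\[
\Pr[d_f^*\ge x]=(1-\Phi(x))\exp\big(O(x^3\|f\|_\infty/\sigma)\big).\tag{1.5}
\]
\end{main}

\noindent See Theorems 4.4 and 4.5. By (1.5), for straight shapes the exponent in Theorem 1 has the right order for all deviations between $\sigma$ and $c\sigma^2/\|f\|_\infty$. Theorems 2(ii) and 3 are proved here for straight shapes only.

For the weights considered in [AR] we obtain the following.

\begin{maincor}
Fix $f$ of strictly polynomial growth, that is, $f_i/i^a$ lies between two positive constants for some $a>0$ and all large $i$. For every skew shape with $m\ge1$ and $n$ large we have $\sigma/E[d_f]\asymp\sqrt m/(n-L)$,
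\[
\Pr\big[|d_f^*|\ge x\big]\le2e^{-cx^2}\quad(x\ge0),\qquad \sup_x\big|\Pr[d_f^*\le x]-\Phi(x)\big|\le \frac C{\sqrt m},
\]
with constants depending on $f$. Moreover, $d_f$ is asymptotically normal if and only if $m\to\infty$.
\end{maincor}

\noindent See Corollary 6.2. Thus the exceptional probability $O(n^{-2\eps})$ in [AR] is replaced by $\exp(-\Omega(n^{2\eps}))$, and the normality criterion of [BKS] for the major index holds for all skew shapes.

Section 2 collects the known results that we use. The variance is estimated in Section 3, and the higher cumulants in Section 4. Section 5 deals with concentration, and Section 6 with normal approximation.

\section{Preliminaries}

\subsection{Young Tableaux}

The cell $x$ in row $i$ and column $j$ has {\it content} $\ct(x)=j-i$, and $\ct(\theta)$ is the sum of the contents of the cells of $\theta$. Let $\dim\theta$ be the number of standard tableaux of shape $\theta$, and put $\vol(\theta):=\dim\theta/|\theta|!$. The entries $1,\dots,j$ of $T$ occupy a random shape $\theta_j$.

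Lam, Postnikov and Pylyavskyy [LPP, Theorem 5] proved that for any two skew shapes $\lambda/\mu$ and $\alpha/\beta$ the difference $s_{(\lambda\cup\alpha)/(\mu\cup\beta)}s_{(\lambda\cap\alpha)/(\mu\cap\beta)}-s_{\lambda/\mu}s_{\alpha/\beta}$ is Schur nonnegative. Here $\cup$ and $\cap$ refer to Young diagrams. The exponential specialization gives an inequality of Fishburn's type [Fi]:
\[
\vol\big((\lambda\cup\alpha)/(\mu\cup\beta)\big)\,\vol\big((\lambda\cap\alpha)/(\mu\cap\beta)\big)\ge\vol(\lambda/\mu)\vol(\alpha/\beta).\tag{2.1}
\]

\subsection{Descents and Characters}

Let $X_i$ be the indicator of $i\in D(T)$. Transposing the shape replaces $X_i$ by $1-X_i$. If $a<b$ are adjacent entries of a row, then $[a,b)$ contains a non-descent. Hence
\[
\des\le n-L.\tag{2.2}
\]

The skew representation of $S_n$ of shape $\theta=\lambda/\mu$ has an orthonormal basis indexed by standard tableaux. The last $n$ Jucys--Murphy elements $J_1,\dots,J_n$ of $S_{|\lambda|}$ act diagonally in it. The eigenvalue of $J_i$ at $T$ is the content $\xi_i$ of the cell containing $i$, and the diagonal entry of $(i,i+1)$ at $T$ is $1/(\xi_{i+1}-\xi_i)$. See [OV]. We write $\hx^\theta$ for the normalized trace in this representation.

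Regard $A\subseteq[n-1]$ as the set of edges $\{i,i+1\}$, $i\in A$. Let $\uA$ be the set of their endpoints. The connected components of this graph are the {\it runs} of $A$. Let $S_A$ be the group of permutations of $\uA$ preserving each run. By Pieri's rule for vertical strips [St, Ch.~7],
\[
\Pr[A\subseteq D(T)]=\frac1{|S_A|}\sum_{\pi\in S_A}\sgn(\pi)\,\hx^\theta(\pi).\tag{2.3}
\]
Decomposition into irreducibles defines a random partition $\nu\vdash n$ with $\hx^\theta=E[\hx^\nu]$. By (2.3), $D(T)$ may be sampled by choosing $\nu$ first and then a uniform tableau of shape $\nu$. Conditioning on $\nu$ always refers to this construction.

For permutations $\rho,\tau$ of a set $B$, let $N^\lambda(\rho,\tau)$ be the number of maps from $B$ to the cells of $\lambda$ for which the column is constant on each cycle of $\rho$ and the row is constant on each cycle of $\tau$. Put $(n)_\ell:=n(n-1)\cdots(n-\ell+1)$.

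\begin{theorem}[{The Stanley--F\'eray formula [FS, Theorem 2]}]
If $\lambda\vdash n$ and $\pi\in S_\ell$ with $\ell\le n$, then
\[
(n)_\ell\,\hx^\lambda(\pi)=\sum_{\rho,\tau\in S_\ell,\ \rho\tau=\pi}\sgn(\rho)N^\lambda(\rho,\tau).
\]
\end{theorem}

\subsection{Cumulants}

The {\it joint cumulant} $\kappa(Y_1,\dots,Y_r)$ is the coefficient of $t_1\cdots t_r$ in $\log E[\exp\sum t_jY_j]$, and $\kappa_r(Y):=\kappa(Y,\dots,Y)$.

\begin{theorem}[{Rudzkis--Saulis--Statulevi\v cius; see [DJS, Section 2]}]
Let $Y$ have mean $0$, variance $1$ and $|\kappa_r(Y)|\le r!/\Delta^{r-2}$ for all $r\ge3$. Then $\sup_x|\Pr[Y\le x]-\Phi(x)|\le C/\Delta$, and $\Pr[Y\ge x]=(1-\Phi(x))\exp(O(x^3/\Delta))$ for $1\le x\le c\Delta$.
\end{theorem}

Attach a variable $\zeta_A$ to each nonempty $A\subseteq[n-1]$. Let $\Xi(\zeta):=\sum\zeta_{A_1}\cdots\zeta_{A_j}$, summed over all families $\{A_1,\dots,A_j\}$, $j\ge0$, with pairwise disjoint vertex sets.

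\begin{theorem}[{Koteck\'y--Preiss [KP]; see [FV, Theorem 5.4]}]
Suppose that $b_A\ge0$ and $\sum_{A:\,i\in\uA}b_Ae^{|\uA|}\le1$ for every $i$. Then for $|\zeta_A|\le b_A$ the Taylor series of $\log\Xi$ converges absolutely, so $\Xi\ne0$. Its terms divisible by $\zeta_A$ have total absolute value at most $b_Ae^{|\uA|}$.
\end{theorem}

We also use Hardy's inequality $\sum_j\big(\frac1j\sum_{i\le j}a_i\big)^2\le4\sum_ia_i^2$.

\section{Variance}

In this section we prove (1.1). Let $n\ge4$, and let $r_2,r_3,r_{22}$ be the values of $\hx^\theta$ at a transposition, a $3$-cycle and a product of two disjoint transpositions. Define
\[
p:=\Pr[X_1=1],\qquad \gamma:=\Pr[X_1=1,X_3=0],\qquad \delta:=E[X_1X_3]-E[X_1X_2].
\]
By (2.3), as in [AR, Lemma 5.2],
\[
1-r_2=2p,\qquad 1-r_{22}=4\gamma,\qquad 1-r_3=3(\gamma+\delta).\tag{3.1}
\]
A {\it local parameter} is a function $u(\theta)=\hx^\theta(z)$, where $z$ is central in $\mathbb C[S_4]$ and has its eigenvalues in $[0,1]$. By the branching rule, $u(\theta)=E[u(\theta_j)]$ for $4\le j\le n$. The functions $p,\gamma,\delta$ are local parameters. (On partitions of $4$, $\delta$ vanishes except at $(2,2)$, where it equals $1/2$.)

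For $4\le j\le n$ put $F_j:=\sum_{i<j}f_i$ and
\[
G_j:=\sum_{i<j}f_i^2-\frac{F_j^2}{j-1},\qquad H_j:=\frac{3(j-2)}{j(j-1)}F_j^2-2\sum_{i<j-1}f_if_{i+1}.
\]
Note that $G_n=\|g\|_2^2$. Part (i) below is a rearrangement of the variance formulas of [AR, H].

\begin{proposition}
Let the shape be a partition $\lambda$ of $n\ge4$.
\begin{itemize}
\item[(i)] $\sigma^2=\gamma G_n+\delta H_n$. In particular, $V=(n-2)(n-3)\delta/n$.
\item[(ii)] If $n\ge24$, then $\delta\le\frac25\gamma$, $\gamma\asymp p(1-p)$ and $\sigma^2\asymp\gamma\|g\|_2^2+n\delta\bar f^{\,2}$.
\item[(iii)] $V\asymp km/n$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The sum of all transpositions acts as the scalar $\ct(\lambda)=\binom n2r_2$. Squaring it gives $\binom n2r_2^2=1+2(n-2)r_3+\binom{n-2}2r_{22}$. By (3.1) this reads
\[
n(n-1)\,p(1-p)=(n-2)(n\gamma+3\delta).\tag{3.2}
\]
By (2.3), $E[X_iX_j]$ equals $p$, $p-\gamma-\delta$ or $p-\gamma$ according as $|i-j|$ is $0$, $1$ or larger. Hence
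\[
\sigma^2=\gamma\sum f_i^2-2\delta\sum f_if_{i+1}+\big(p(1-p)-\gamma\big)F_n^2,
\]
and (3.2) gives (i).

(ii) The inequality $\hx^\lambda(J_n^2)\ge\hx^\lambda(J_n)^2$ says that $(n-2)(1-r_3)\le(n-1)(1-r_2^2)$. By (3.1) and (3.2) this is $\gamma\ge3(1-4/n)\delta$. The first two claims follow. Substituting $f_i=\bar f+g_i$ in (i),
\[
\sigma^2=\gamma\|g\|_2^2-2\delta\sum g_ig_{i+1}+2\delta\bar f(g_1+g_{n-1})+V\bar f^{\,2}.
\]
Now $2|\sum g_ig_{i+1}|\le2\|g\|_2^2-g_1^2-g_{n-1}^2$ and $2|\bar f(g_1+g_{n-1})|\le2\bar f^{\,2}+g_1^2+g_{n-1}^2$. So the two middle terms contribute at most $2\delta\|g\|_2^2+2\delta\bar f^{\,2}$ in absolute value, and the last claim follows.

(iii) Assume that $\lambda_1\ge\lambda_1'$, and let $y_1\le\dots\le y_n$ be the contents of $\lambda$. Expanding $\sum J_i^2$ gives $\sum y_i^2=\binom n2+2\binom n3r_3$. By (i), (3.1) and (3.2), $V=\frac{n-2}3(1-r_3)-\frac{n-1}4(1-r_2^2)$. Therefore
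\[
n^2(n-1)V=\sum_{i<j}\big[(j-i)^2-(y_j-y_i)^2\big].
\]
Consecutive contents differ by $0$ or $1$, and $Z:=\{t:y_t=y_{t+1}\}$ has $k$ elements. The summand lies between $(j-i)\,|Z\cap[i,j)|$ and twice this number. Since $\sum_{i\le t<j}(j-i)=nt(n-t)/2$,
\[
V\asymp\frac1n\sum_{t\in Z}\min(t,n-t).
\]
For $t\in Z$, $y_t$ is the content of a cell outside the first row and column, so $|y_t|<k$. Hence $\lambda_1'-k\le\min(t,n-t)\le m+k\le2m$. The last sum is also at least $k^2/4$, because $Z$ consists of $k$ distinct integers. As $m<k+\lambda_1'$, the sum lies between $km/9$ and $2km$.
\end{proof}

The next lemma allows us to pass to skew shapes.

\begin{lemma}
Let $\theta$ be a skew shape with row lengths $L_1,L_2,\dots$. Then
\[
E[\ct(\nu)]\le\sum_i\binom{L_i}2\qquad\text{and}\qquad\Var[\ct(\nu)]\le\binom n2 .
\]
\end{lemma}

\begin{proof}
Put $Y_i:=J_i+\sum_{j>i}(i,j)$. These operators are permuted under conjugation by $S_n$, and $Y_n=J_n$. Their sum acts on the $\nu$-isotypic component as $\ct(\theta)+\ct(\nu)$. Hence $E[\ct(\nu)]=nE[\xi_n]-\ct(\theta)$, and
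\begin{align*}
\Var[\ct(\nu)]&=n^2\Var[\xi_n]-\tbinom n2\,\hx^\theta\big((Y_n-Y_{n-1})^2\big)\\
&=n^2\Var[\xi_n]-\tbinom n2E[(\xi_n-\xi_{n-1})^2]+\tbinom n2 .\tag{3.3}
\end{align*}
The last step uses $Y_n-Y_{n-1}=J_n-J_{n-1}-(n-1,n)$ and the diagonal entries of $(n-1,n)$.

For a cell $x$ which may contain $n$, put $R_x(\theta):=\vol(\theta-x)/\vol(\theta)=n\Pr[T(x)=n]$. For two such cells $x\ne y$, (2.1) applied to $\theta-x$ and $\theta-y$ gives
\[
R_xR_y\le n(n-1)\Pr[T(x)=n,\ T(y)=n-1].
\]
Thus
\[
n^2\Var[\xi_n]=\tfrac12\sum_{x\ne y}R_xR_y(\ct(x)-\ct(y))^2\le\tbinom n2E[(\xi_n-\xi_{n-1})^2],
\]
and (3.3) gives the bound on the variance.

Let $I$ consist of the first $i$ rows of $\theta$. For $x\in I$ as above, (2.1) applied to $I$ and $\theta-x$ gives $R_x(\theta)\le R_x(I)$. Summing over $x$, the entry $n$ lies in $I$ with probability at most $|I|/n$. So its row index stochastically dominates that of a uniformly random cell. If $\theta=\lambda/\mu$ and $n$ lies in row $i$, then $\xi_n=\lambda_i-i$, which decreases with $i$. Hence $nE[\xi_n]\le\sum_iL_i(\lambda_i-i)=\ct(\theta)+\sum_i\binom{L_i}2$.
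\end{proof}

Since $E[\des\mid\nu]=(n-1)p(\nu)=\frac{n-1}2-\frac{\ct(\nu)}n$ and $E[d_f\mid\nu]=\bar f\,E[\des\mid\nu]$, every skew shape with $n\ge4$ satisfies
\[
\sigma^2=\gamma G_n+\delta H_n+\bar f^{\,2}\Var\big[E[\des\mid\nu]\big],\qquad\Var\big[E[\des\mid\nu]\big]\le\tfrac12 .\tag{3.4}
\]

\begin{corollary}
For every skew shape with $n\ge24$, (1.1) holds, $\delta\le\frac25\gamma$, and
\[
\frac{n-L}{2(n-1)}\le p\le\frac{n-L}{n-1},\qquad\gamma\asymp p(1-p)\asymp\frac mn,\tag{3.5}
\]
\[
c\big(\gamma\|g\|_2^2+\delta\|f\|_2^2\big)\le\sigma^2\le C\gamma\|f\|_2^2 .\tag{3.6}
\]
\end{corollary}

\begin{proof}
The case $m=0$ is trivial, so let $m\ge1$. The bounds on $p$ follow from (2.2) and Lemma 3.2, since $\sum\binom{L_i}2\le n(L-1)/2$. Together with their transposes they give $\frac m{4(n-1)}\le p(1-p)\le\frac m{n-1}$. By Proposition 3.1(ii),
\[
\gamma\asymp E[p(\nu)(1-p(\nu))]=p(1-p)-\Var[p(\nu)],
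\]
and $\Var[p(\nu)]\le\frac1{2(n-1)^2}$. This proves (3.5). The remaining claims follow by averaging Proposition 3.1(ii) over $\nu$ and using (3.4), both for $f$ and for the constant weight $1$.
\end{proof}

\section{Cumulants}

In this section the shape is a partition $\lambda$ of $n$. We write the generating polynomial of $D(T)$ in the form $\Xi(\zeta)$ and apply Theorem 2.3. The underlying phenomenon is the approximate factorization of characters, studied by Biane [Bi] and \'Sniady [Sn] for permutations of bounded support. Here bounds are needed uniformly over all supports. We obtain them by counting factorizations in Theorem 2.1, as F\'eray and \'Sniady [FS] did for the characters themselves.

Call a pair $(\rho,\tau)$ {\it transitive} if it generates a transitive group. Let $\#(\rho,\tau)$ be the total number of cycles of $\rho$ and $\tau$. Fixed points count as cycles throughout.

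\begin{lemma}
If $\pi\in S_\ell$ has $s$ cycles and $\ell\le n$, then
\[
W(\pi):=\sum_{\substack{\rho\tau=\pi\\ \text{transitive}}}n^{\#(\rho,\tau)-\ell-1}\le C^\ell(\ell/n)^{s-1}.
\]
\end{lemma}

\begin{proof}
Let $s=1$. Then $\#(\rho,\tau)\le\ell+1$, so replacing $n$ by $\ell$ does not decrease the sum. The element $\sum_\rho\ell^{\text{cycles}(\rho)}\rho=\prod_i(\ell+J_i)$ of $\mathbb C[S_\ell]$ acts on the irreducible representation $\alpha$ as $\prod_{x\in\alpha}(\ell+\ct(x))$. By Fourier inversion,
\[
\sum_{\rho\tau=\pi}\ell^{\#(\rho,\tau)}=\frac1{\ell!}\sum_{\alpha\vdash\ell}\dim\alpha\cdot\chi^\alpha(\pi)\prod_{x\in\alpha}(\ell+\ct(x))^2\le\frac{2^\ell(2\ell)^{2\ell}}{\ell!}.
\]
Indeed, the character $\chi^\alpha(\pi)$ is $\pm1$ on hooks and $0$ otherwise, and the dimensions of the hooks add up to $2^{\ell-1}$. Thus $W(\pi)\le(8e)^\ell$.

Let $s\ge2$, and fix a shortest cycle $O$ of $\pi$. For a transitive factorization there is $a\in O$ with $b:=\tau(a)\notin O$. Put $t=(a,b)$. Then $\tau t$ has one more cycle than $\tau$, and $\pi t$ has $s-1$ cycles. Since $a$ and $b$ lie in one cycle of $\pi t=\rho\cdot\tau t$, every orbit of $\langle\rho,\tau t\rangle$ is invariant under $t$, hence under $\tau$. So $(\rho,\tau t)$ is transitive. It follows that $W(\pi)\le n^{-1}\sum_tW(\pi t)$, with at most $\ell^2/s$ choices of $t$. By induction,
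\[
W(\pi)\le(8e)^\ell\frac{\ell^{2(s-1)}}{s!\,n^{s-1}}\le(8e^2)^\ell(\ell/n)^{s-1}.\qedhere
\]
\end{proof}

Define $\psi_1,\dots,\psi_n$ by $n^\ell/(n)_\ell=\sum_{\mathcal Q}\prod_{B\in\mathcal Q}\psi_{|B|}$, where $\mathcal Q$ runs over the set partitions of $[\ell]$.

\begin{lemma}
$0\le\psi_\ell\le8^\ell(\ell/n)^{\ell-1}$ for $1\le\ell\le n$.
\end{lemma}

\begin{proof}
The polynomial $y(x)=\sum_{\ell\le n}\frac{n^\ell}{(n)_\ell}\frac{x^\ell}{\ell!}$ satisfies $ny'-xy''\equiv ny\pmod{x^n}$. Write $y'/y=\sum a_jx^j$, so that $\psi_{j+1}=j!\,a_j$ for $j<n$. The differential equation gives $a_0=1$ and
\[
(n-j)a_j=\sum_{i=0}^{j-1}a_ia_{j-1-i}\qquad(1\le j<n).
\]
Hence $a_j\ge0$. Comparison with the Catalan recursion gives $a_j\le(8/n)^j$ for $j\le n/2$, which settles $\ell\le n/2$. For $\ell>n/2$, positivity gives $\psi_\ell\le n^\ell/(n)_\ell\le e^\ell\le e^\ell(2\ell/n)^{\ell-1}$.
\end{proof}

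Let $N$ be a complex function on the transitive pairs of permutations of subsets $B\subseteq[n]$. Call $N$ {\it admissible} if
\[
|N(\rho,\tau)|\le3|B|\,n^{\#(\rho,\tau)-1}.
\]
We have $N^\lambda\le n^{\#(\rho,\tau)-1}$, so $N^\lambda$ is admissible. Indeed, the image of one point determines the row or column of two cycles, and there are at most $n$ choices for each other cycle.

For a permutation $\pi$ of $B$, and for nonempty $A\subseteq[n-1]$, define
\[
K(\pi):=n^{-|B|}\sum_{\substack{\rho\tau=\pi\\ \text{transitive}}}\sgn(\rho)N(\rho,\tau),
\]
\[
\phi_N(A):=\frac1{|S_A|}\sum_{\pi\in S_A}\sgn(\pi)\sum_{\mathcal P,\mathcal Q}\ \prod_{B\in\mathcal P}K(\pi|_B)\prod_{B\in\mathcal Q}\psi_{|B|}.\tag{4.1}
\]
Here $\mathcal P,\mathcal Q$ are set partitions of $\uA$, the blocks of $\mathcal P$ are $\pi$-invariant, and the join of $\mathcal P$, $\mathcal Q$ and the partition into runs has a single block.

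The number $N^\lambda(\rho,\tau)$ is multiplicative over the orbits of $\langle\rho,\tau\rangle$. So by (2.3) and Theorem 2.1, the sum (4.1) for $N=N^\lambda$, taken without the condition on the join, equals $\Pr[A\subseteq D(T)]$. Grouping its terms according to the join, we get
\[
E\Big[\prod_i(1+w_iX_i)\Big]=\Xi(\zeta),\qquad\text{where}\quad\zeta_A=\phi_{N^\lambda}(A)\prod_{i\in A}w_i.\tag{4.2}
\]

\begin{lemma}
If $N$ is admissible and $A$ has $\ell$ vertices and $s$ runs, then $|\phi_N(A)|\le C^\ell(\ell/n)^{s-1}$.
\end{lemma}

\begin{proof}
We use the following form of Cayley's formula. If $b$ points are divided into $j$ classes of sizes $b_1,\dots,b_j$, then there are $b^{j-2}b_1\cdots b_j$ sets of $j-1$ edges which connect the classes.

By this formula and Lemma 4.1, $|K(\pi|_B)|\le C^{|B|}\sum_\Gamma n^{-|\Gamma|}$, where $\Gamma$ runs over the minimal edge sets on $B$ connecting the cycles of $\pi|_B$. By Lemma 4.2 the same bound holds for $\psi_{|B|}$, with $\Gamma$ running over the trees on $B$. Given $\pi$, these edge sets determine $\mathcal P$ and $\mathcal Q$. Hence
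\[
|\phi_N(A)|\le C^\ell\sum_{\Gamma,\Gamma'}n^{-|\Gamma|-|\Gamma'|},
\]
summed over the pairs of graphs on $\uA$ whose union connects the runs. Select $s-1$ edges which connect the runs, record to which graph each belongs, and sum freely over the other edges. This bounds the last sum by
\[
\ell^{s-2}2^\ell(2/n)^{s-1}(1+1/n)^{\ell^2}\le C^\ell(\ell/n)^{s-1},
\]
since $\ell\le n$.
\end{proof}

Write $\kappa^\lambda(i_1,\dots,i_r)$ for the joint cumulant of $X_{i_1},\dots,X_{i_r}$ on the shape $\lambda$. Let $\eta$ be the hook of size $n$ with $\eta_1=\lambda_1$.

\begin{theorem}
The polynomial (4.2) has no zero with $\max|w_i|\le c$. Moreover, for all $r\ge2$ and all $i_1$,
\begin{align*}
\sum_{i_2,\dots,i_r}|\kappa^\lambda(i_1,\dots,i_r)|&\le C^rr!\,\frac{n-\lambda_1}n,\tag{4.3}\\
\sum_{i_2,\dots,i_r}|\kappa^\lambda(i_1,\dots,i_r)-\kappa^\eta(i_1,\dots,i_r)|&\le C^rr!\,\frac{k(n-\lambda_1)}{n^2}.\tag{4.4}
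\end{align*}
\end{theorem}

\begin{proof}
Let $N$ be admissible and put $b_A:=\eps_0^{|A|}|\phi_N(A)|$. At most $\ell2^\ell\binom n{s-1}$ sets $A$ with $\ell$ vertices and $s$ runs cover a given vertex, as one sees by choosing the left ends and the lengths of the runs. Also $|A|\ge\ell/2$ and $\sum_s\binom n{s-1}(\ell/n)^{s-1}\le e^\ell$. By Lemma 4.3,
\[
\sum_{A:\,i\in\uA}b_Ae^{|\uA|}\le\sum_{\ell\ge2}(C\sqrt{\eps_0})^\ell\le1
\]
for a small absolute constant $\eps_0$. Theorem 2.3 gives the first claim.

Substitute $\zeta_A=\phi_N(A)\prod_{i\in A}(e^{t_i}-1)$, and write
\[
\log\Xi=\sum_{r\ge1}\frac1{r!}\sum_{i_1,\dots,i_r}\kappa_N(i_1,\dots,i_r)\,t_{i_1}\cdots t_{i_r}
\]
with symmetric coefficients. For $N=N^\lambda$ these are the joint cumulants. The Taylor coefficients of $e^t-1$ are nonnegative. So by Theorem 2.3 the monomials divisible by $t_{i_1}$ have total absolute value at most $1$ when all $t_i$ equal $\log(1+\eps_0)$. Therefore, for every admissible $N$,
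\[
\sum_{i_2,\dots,i_r}|\kappa_N(i_1,\dots,i_r)|\le C^rr!.\tag{4.5}
\]

Suppose now that $\mu\vdash n$, $0<\omega\le1$, and that all transitive pairs on $\ell$ points, $\ell\le n$, satisfy
\[
|N^\lambda-N^\mu|\le2\ell\,\omega\,n^{\#(\rho,\tau)-1}.\tag{4.6}
\]
Then $N^\mu+z(N^\lambda-N^\mu)$ is admissible for all complex $z$ with $|z|\le1/\omega$. The corresponding vector $(\kappa_N(i_1,\dots,i_r))_{i_2,\dots,i_r}$ is a polynomial in $z$, bounded in $\ell^1$ norm on this disc by (4.5). By Schwarz's lemma, its values at $z=1$ and $z=0$ differ by at most $2\omega C^rr!$ in $\ell^1$ norm.

It remains to verify (4.6) in two cases; we may assume $\mu\ne\lambda$. It suffices to bound the number of maps into either diagram which send some point $j$ to a cell $x$ missing from the other diagram.

For $\mu=(n)$ there are $\ell(n-\lambda_1)$ choices of $(j,x)$, and at most $n^{\#(\rho,\tau)-2}$ maps for each. So (4.6) holds with $\omega=(n-\lambda_1)/n$. Since $\kappa^{(n)}=0$, this gives (4.3).

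For $\mu=\eta$ there are $\ell k$ choices of $(j,x)$, and $x$ is not in the first row. If $\#(\rho,\tau)=2$, then $N^\lambda=N^\eta=n$. Otherwise, by transitivity, a third cycle meets one of the two cycles through $j$. If it is a cycle of $\tau$, its row can be chosen in at most $n-\lambda_1+1$ ways. If it is a cycle of $\rho$, its column must meet the row of $x$, which has at most $n-\lambda_1$ cells. So there are at most $2(n-\lambda_1)n^{\#(\rho,\tau)-3}$ maps for each $(j,x)$. Thus (4.6) holds with $\omega=k(n-\lambda_1)/n^2$, which gives (4.4).
\end{proof}

\begin{theorem}
The estimates (1.4) and (1.5) hold for every straight shape and every $f$. If $\sigma>0$, then also $\sup_x|\Pr[d_f^*\le x]-\Phi(x)|\le C\|f\|_\infty/\sigma$.
\end{theorem}

\begin{proof}
By Theorem 2.2 it suffices to prove (1.4). We may assume that $\|f\|_\infty=1$ and $\lambda_1\ge\lambda_1'$.

If $n<24$, then $|\tilde d_f|\le23$, so $|\log E[e^{z\tilde d_f}]|\le\sigma^2$ for complex $|z|\le1/46$. Cauchy's estimate gives (1.4).

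Let $n\ge24$. On a hook $\des$ is constant, so $\kappa_r^\eta(d_f)=\kappa_r^\eta(d_g)$. Apply (4.4) to $\lambda$ and (4.3) to $\eta$, and use $|f_{i_1}\cdots f_{i_r}|\le\frac1r\sum_j|f_{i_j}|^r$. This gives
\[
|\kappa_r^\lambda(d_f)|\le C^rr!\Big(\frac{km}{n^2}\sum|f_i|^r+\frac mn\sum|g_i|^r\Big)\le C^rr!\big(\delta\|f\|_2^2+\gamma\|g\|_2^2\big),
\]
by Proposition 3.1 and (3.5). Now use (3.6).
\end{proof}

\section{Concentration}

We return to an arbitrary skew shape $\theta$, and reveal $T$ from the largest entry down. Let $\F_j$ be the $\sigma$-field generated by the positions of $j+1,\dots,n$. Given $\F_j$, the entries $1,\dots,j$ form a uniform tableau of shape $\theta_j$. So, for a local parameter $u$, the sequence $u(\theta_n),u(\theta_{n-1}),\dots,u(\theta_4)$ is a martingale.

\begin{lemma}
Let $u$ be a local parameter.
\begin{itemize}
\item[(i)] $-20/j\le u(\theta_{j-1})-u(\theta_j)\le20\,u(\theta_j)/j$ for $5\le j\le n$.
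\item[(ii)] If $0\le\alpha_j\le1/6400$, then $E\big[\exp\sum_{j=5}^n\alpha_ju(\theta_j)\big]\le\exp\big(2u(\theta)\sum_{j=5}^n\alpha_j\big)$.
\item[(iii)] $\Var[u(\nu)]\le Cu(\theta)/n$ for $n\ge8$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to treat $j=n$. Let $\theta=\lambda/\mu$ and $\theta_{n-1}=\alpha/\mu$, and let $\mu\subset\beta\subseteq\alpha$ with $|\beta/\mu|=4$. By (2.1), $\vol(\lambda/\beta)\vol(\alpha/\mu)\ge\vol(\lambda/\mu)\vol(\alpha/\beta)$. Equivalently,
\[
\Pr[\theta_4=\beta/\mu\mid\theta_{n-1}=\alpha/\mu]\le\frac n{n-4}\Pr[\theta_4=\beta/\mu].
\]
Hence $u(\theta_{n-1})\le\frac n{n-4}u(\theta)$. The same holds for $1-u$, and $4/(n-4)\le20/n$.

(ii) The increment in (i) has conditional mean zero, so its conditional variance is at most $400u(\theta_j)/j^2$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get
\[
E[e^{bu(\theta_{j-1})}\mid\F_j]\le\exp\big((b+400b^2/j^2)\,u(\theta_j)\big)\qquad(0\le b\le j/20).\tag{5.1}
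\]
Put $b_4=0$, $b_j=b_{j-1}+400b_{j-1}^2/j^2+\alpha_j$ and $A_j=\alpha_5+\dots+\alpha_j$. By induction and Hardy's inequality,
\[
b_j\le A_j+1600\sum_{i\le j}A_i^2/i^2\le A_j+6400\sum_{i\le j}\alpha_i^2\le2A_j .
\]
So (5.1) applies with $b=b_{j-1}$. Induction on $j$ now gives $E[\exp\sum_{i=5}^j\alpha_iu(\theta_i)\mid\F_j]\le e^{b_ju(\theta_j)}$. Take $j=n$.

(iii) Let $u(\theta)=\hx^\theta(z)$, and let $z_1,\dots,z_q$ be copies of $z$ on $q=\lfloor n/4\rfloor$ disjoint sets of four letters. Applying the Cauchy--Schwarz inequality to their average gives $u(\nu)^2\le u(\nu)/q+\hx^\nu(z_1z_2)$. By the branching rule for $S_{n-4}\times S_4$ and by (i),
\[
E[\hx^\nu(z_1z_2)]=\hx^\theta(z_1z_2)=E\big[u(\theta_{n-4})\,u(\theta\setminus\theta_{n-4})\big]\le(1+C/n)\,u(\theta)^2.
\]
Since $E[u(\nu)]=u(\theta)\le1$, the claim follows.
\end{proof}

\begin{theorem}
For every skew shape and every $f$,
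\[
E[e^{t\tilde d_f}]\le\exp(Ct^2\|f\|_2^2)\qquad(t\in\mathbb R),\tag{5.2}
\]
and, if $\sigma>0$,
\[
\Pr\big[|\tilde d_f|\ge x\big]\le2\exp\Big(-\frac{c\,x^2}{\sigma^2+\|f\|_\infty x}\Big)\qquad(x\ge0).\tag{5.3}
\]
\end{theorem}

\begin{proof}
For $n<24$ both claims follow from $|\tilde d_f|\le23\|f\|_\infty$ and the usual Hoeffding and Bernstein bounds for one bounded variable. Let $n\ge24$, $\|f\|_\infty=1$ and $f_n=X_n=0$. Consider the martingale
\[
M_j:=E[d_f\mid\F_j]=\sum_{i\ge j}f_iE[X_i\mid\F_j]+p(\theta_j)F_j\qquad(n\ge j\ge4).
\]
Since $X_i$ is $\F_{i-1}$-measurable, Lemma 5.1(i) gives
\[
|M_{j-1}-M_j|\le|f_j|+|f_{j-1}|+\frac{20}j\sum_{i<j}|f_i|\le22,\qquad|d_f-M_4|\le\sum_{i\le4}|f_i|.
\]
The inequalities of Azuma and Hardy now give (5.2).

For (5.3) we follow Freedman's method [Fr]. This requires control of the sum of the conditional variances $v_j:=\Var[M_{j-1}\mid\F_j]$, $5\le j\le n$. Put $U_j:=\Var[d_f\mid\F_j]$, so that $v_j=U_j-E[U_{j-1}\mid\F_j]$. For $j\ge5$,
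\[
\Cov[d_f,X_j\mid\F_j]=E[(M_{j-1}-M_j)X_j\mid\F_j]=O(1).
\]
So $U_j$ differs by $O(1)$ from $\Var[\sum_{i<j}f_iX_i\mid\F_j]$; this is trivially true for $j=4$ as well. By (3.4) applied to $\theta_j$,
\[
U_j=\gamma(\theta_j)G_j+\delta(\theta_j)H_j+R_j,\qquad|R_j|\le C .
\]
Since $\gamma(\theta_j)$ and $\delta(\theta_j)$ are martingales, $E[R_{j-1}\mid\F_j]\le R_j+a_j-v_j$, where
\[
a_j:=\gamma(\theta_j)(G_j-G_{j-1})+\delta(\theta_j)|H_j-H_{j-1}|.
\]
As $G_j=\min_y\sum_{i<j}(f_i-y)^2$, the increments of $G$ lie in $[0,4]$, and their sum is at most $\|g\|_2^2$. Also
\[
|H_j-H_{j-1}|\le C\big(f_{j-1}^2+f_{j-2}^2+F_j^2/j^2\big).
\]
These numbers are bounded, and by Hardy's inequality their sum is at most $C\|f\|_2^2$. By Lemma 5.1(ii), the Cauchy--Schwarz inequality and (3.6),
\[
E\big[e^{4s\sum a_j}\big]\le e^{Cs\sigma^2}\qquad(0\le s\le c).\tag{5.4}
\]

Take $c$ so small that $|2sR_j|\le1/2$, and put $Z_j:=(1+2sR_j)\exp\sum_{i>j}(sv_i-4sa_i)$. Then
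\[
E[Z_{j-1}\mid\F_j]\le Z_j\,e^{sv_j-4sa_j}\Big(1+\frac{2s(a_j-v_j)}{1+2sR_j}\Big)\le Z_j .
\]
Hence $E[\exp(s\sum v_j-4s\sum a_j)]\le3$. Together with (5.4) and the Cauchy--Schwarz inequality, this gives $E[\exp(\frac s2\sum v_j)]\le2e^{Cs\sigma^2}$.

For $|t|\le1/22$, the inequality $e^x\le1+x+x^2$ shows that $E[\exp(t(M_4-M_n)-t^2\sum v_j)]\le1$. One more use of the Cauchy--Schwarz inequality gives
\[
E[e^{t\tilde d_f}]\le Ce^{Ct^2\sigma^2}\qquad(|t|\le c).
\]
Markov's inequality yields (5.3) with $C$ in place of the factor $2$. Since probabilities are at most $1$, this factor can be made $2$ by decreasing $c$.
\end{proof}

\begin{theorem}
For any sequence of skew shapes and weights with $n\to\infty$, $f\ge0$ and $E[d_f]>0$, we have $d_f/E[d_f]\to1$ in probability if and only if (1.2) holds.
\end{theorem}

\begin{proof}
Normalize so that $E[d_f]=1$. As $d_f\ge0$, convergence in probability is equivalent to $E|\tilde d_f|\to0$.

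We first dispose of the constant part of $f$. Put $q=n-L\ge1$. Then $\des\le q$, while Lemma 3.2 gives $E[\des]\ge q-q^2/n$. Also $V\le Cq$ by (3.5) and (3.6). Hence
\[
E\big|\des-E[\des]\big|\le\min(2q^2/n,\,C\sqrt q)=o(q)=o(E[\des]).
\]
Since $\bar f\,E[\des]=1$ and $E[d_g]=0$, it follows that $E|\tilde d_f|=E|d_g|+o(1)$.

Let $w_i:=\max(-1,\min(1,g_i))$ and $Q:=\gamma\sum g_iw_i$. By (3.5), condition (1.2) says that $Q\to0$. By (3.5) and (3.6), $\Var[d_w]\le CQ$ and
\[
E|d_g|\le\Var[d_w]^{1/2}+2p(1-p)\|g-w\|_1\le C\sqrt Q+CQ .
\]
This proves sufficiency.

For necessity, polarize (3.4). As $\sum g_i=0$ and $(g_i-g_{i+1})(w_i-w_{i+1})\ge0$,
\[
E[d_g\tilde d_w]=\gamma\sum g_iw_i-\delta\sum(g_iw_{i+1}+g_{i+1}w_i)\ge(\gamma-2\delta)\sum g_iw_i\ge Q/5 .
\]
On a straight shape, $E[X_i\tilde d_w^{\,2}]=\kappa(X_i,d_w,d_w)+p\Var[d_w]$, and the first term is $O(p)$ by (4.3) and (3.5). On $\theta$ we therefore have
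\[
E[X_i\tilde d_w^{\,2}\mid\nu]\le Cp(\nu)\big(1+E[\tilde d_w^{\,2}\mid\nu]\big).
\]
Here $p(\nu)\le q/(n-1)\le2p$. Moreover $Q\le p\|g\|_1\le2$, so $\Var[d_w]\le C$. Thus $E[X_i\tilde d_w^{\,2}]\le Cp$. By the Cauchy--Schwarz inequality,
\[
(Q/5)^2\le E|d_g|\cdot\sum_i|g_i|\,E[X_i\tilde d_w^{\,2}]\le C\,E|d_g|.\qedhere
\]
\end{proof}

\section{Normal Approximation}

\begin{theorem}
For every skew shape and every $f$ with $\sigma>0$,
\[
\sup_x|\Pr[d_f^*\le x]-\Phi(x)|\le C\|f\|_\infty/\sigma .
\]
\end{theorem}

\begin{proof}
We may assume that $\|f\|_\infty=1$ and $\sigma\ge24$, so that $n\ge24$. Let $e_\nu$ and $\sigma_\nu^2=\gamma(\nu)G_n+\delta(\nu)H_n$ be the conditional mean and variance of $\tilde d_f$ given $\nu$. By (3.4),
\[
E[e_\nu^2]=\sigma^2-E[\sigma_\nu^2]\le\tfrac12 .
\]
We have $G_n\le n$ and $|H_n|\le5\|f\|_2^2\le5n$. So Lemma 5.1(iii) and (3.6) give
\[
\Var[\sigma_\nu^2]\le C(\gamma G_n^2+\delta H_n^2)/n\le C\sigma^2.
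\]
Hence $E[(\sigma_\nu-\sigma)^2]\le E[(\sigma_\nu^2-\sigma^2)^2]/\sigma^2\le C$. In particular, $\Pr[\sigma_\nu<\sigma/2]\le C/\sigma^2$.

If $\sigma_\nu\ge\sigma/2$, then by Theorem 4.5 the conditional law of $\tilde d_f$ is within Kolmogorov distance $C/\sigma$ of $N(e_\nu,\sigma_\nu^2)$. This law is in turn within $C(|e_\nu|+|\sigma_\nu-\sigma|)/\sigma$ of $N(0,\sigma^2)$. Average over $\nu$.
\end{proof}

Since $\des$ is integer valued, it follows that on skew shapes $\des$ is asymptotically normal if and only if $V\to\infty$.

\begin{corollary}
The assertions of Corollary 4 hold for every $f$ of strictly polynomial growth.
\end{corollary}

\begin{proof}
For large $n$ we have $\|f\|_\infty\asymp\bar f\asymp n^a$. Comparing the values of $f$ on $[1,\eps n]$ and on $[n/2,n)$, for a small fixed $\eps$, shows that $\|g\|_2^2\asymp n^{2a+1}$. By (3.5) and (3.6), $\sigma\asymp n^a\sqrt m$ and $E[d_f]\asymp n^a(n-L)$.

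By (2.2) or its transpose, $|\tilde d_f|\le2m\|f\|_\infty$, so $|d_f^*|\le C\sqrt m$. In this range (5.3) gives the Gaussian tail bound. Theorem 6.1 gives the normal approximation. If $m$ is bounded along a subsequence, then so is $d_f^*$, which excludes a normal limit.
\end{proof}

\begin{theorem}
Consider a sequence of straight shapes and weights with $n\to\infty$ and $\sigma>0$. If $m\to\infty$, then $d_f^*\Rightarrow N(0,1)$ if and only if (1.3) holds for every $\eps>0$. If $m$ is constant, then $d_f^*\Rightarrow N(0,1)$ if and only if the empirical distribution of the $g_i/\sigma$ tends to $N(0,1/m)$.
\end{theorem}

\begin{proof}
Assume that $\sigma=1$ and $\lambda_1\ge\lambda_1'$, and put $q:=m/(n-1)\asymp p$. By (1.1), $q\|g\|_2^2$ and $V\bar f^{\,2}$ are bounded. For all weights $u$,
\[
\Var[d_u]\le Cq\|u\|_2^2,\qquad E|\tilde d_u|\le2q\|u\|_1,\qquad E\big|\des-E[\des]\big|\le2V.\tag{6.1}
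\]
The last inequality follows from $|x|\le x^2$ for integers $x$, applied to the difference of two independent copies of $\des$.

\smallskip
{\it Constant $m$.} Here $V\to0$, so $\bar fV\to0$ and $E|\tilde d_f-d_g|\to0$. Let $B$ be the set of entries below the first row. Every $m$-subset of $\{m+1,\dots,n\}$ occurs as $B$ in the same number of tableaux, and no other set occurs more often. If $B$ contains no two consecutive integers, then $D(T)=B-1$. So $d_g$ is within $o(1)$, in total variation, of a sum of $m$ independent samples from the $g_i$. The claim follows by taking $m$-th roots of characteristic functions, which converge locally uniformly.

\smallskip
{\it Sufficiency of (1.3).} Choose $\eps_n\to0$ so slowly that (1.3) holds with $\eps=\eps_n$. Put $v_i=g_i\mathbf 1_{|g_i|\le\eps_n}+\bar f\,\mathbf 1_{|\bar f|\le\eps_n}$. By (6.1), $\Var[d_f-d_v]\to0$. Since $\|v\|_\infty\to0$, Theorem 6.1 gives $\tilde d_v\Rightarrow N(0,1)$.

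\smallskip
{\it Necessity of (1.3).} Let $m\to\infty$ and $\tilde d_f\Rightarrow N(0,1)$. It suffices to find, in any subsequence, a further subsequence satisfying (1.3). We may therefore pass to subsequences freely.

We may assume that either $\bar f\to0$, in which case put $b=0$, or $|\bar f|$ has a limit in $(0,\infty]$, in which case put $b=\bar f$. We may also assume that $q\sum_{|g_i|>\eps}g_i^2$ has a limit $\Lambda(\eps)$ for every rational $\eps>0$. Choose $\eps_n\to0$ so slowly that $m\eps_n^2\to\infty$ and $q\sum_{|g_i|>\eps_n}g_i^2\to\sup_\eps\Lambda(\eps)$. Write
\[
f=v+b+h,\qquad h_i:=g_i\mathbf 1_{|g_i|>\eps_n}.
\]
Then $\|v\|_\infty\to0$, the variables $d_v$, $d_b=b\cdot\des$ and $d_h$ have bounded variances, and
\[
\lim_{\eps\to0}\ \limsup_n\ q\sum_{|h_i|\le\eps}h_i^2=0.\tag{6.2}
\]
Assume that $\Var[d_{b+h}]\to s^2$. It is enough to prove that $s=0$. Indeed, the support of $h$ has size $o(n)$, so $\|h-\bar h\|_2=(1+o(1))\|h\|_2$. If $s=0$, then (1.1) gives $q\|h\|_2^2\to0$. Hence $\Var[d_h]\to0$ and $Vb^2\to0$, which is (1.3).

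Assume that $(\tilde d_v,\tilde d_b,\tilde d_h)$ has a limit $(Y_1,Y_2,Y_3)$ in distribution. We claim that its components are independent. Put $h^\eps_i:=h_i\mathbf 1_{\eps<|h_i|\le1/\eps}$. By (6.1) and (6.2),
\[
\lim_{\eps\to0}\ \limsup_n\ E|\tilde d_h-\tilde d_{h^\eps}|=0,\qquad\text{and}\qquad q\sum_{|h_i|>\eps}|h_i|=O(1/\eps).\tag{6.3}
\]
By (4.3), for arbitrary weights $u^{(1)},\dots,u^{(r)}$, $r\ge2$,
\[
|\kappa(d_{u^{(1)}},\dots,d_{u^{(r)}})|\le C^rr!\,q\,\|u^{(1)}\|_1\prod_{j\ge2}\|u^{(j)}\|_\infty .\tag{6.4}
\]
If one of the weights is constant, the same cumulant vanishes on a hook, so by (4.4) the factor $q$ may be replaced by $V/n$.

If $b=0$ or $|b|\to\infty$, then $Y_2=0$ by (6.1), and $d_b$ may be ignored. Otherwise $b$ and $V$ are bounded. Fix $\eps$. By (6.3) and (6.4), each joint cumulant of $d_v,d_b,d_{h^\eps}$ involving $d_v$ and another of these variables is $O(\|v\|_\infty)$. Each one involving both $d_b$ and $d_{h^\eps}$ is $O(V/m)$. So all mixed cumulants tend to $0$. By (1.4), the limit laws are determined by their moments, and hence have independent components. Letting $\eps\to0$ and using (6.3) proves the claim.

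By Cram\'er's decomposition theorem, each $Y_j$ is a centered normal variable, possibly degenerate. The variable $Y_2$ is either zero or supported on a translate of a lattice, so $Y_2=0$. Next, (6.4) gives $|\Cov[d_v,d_b]|\le C|b|V\|v\|_\infty\to0$. Splitting $h$ at the level $\eps$ and using (6.1)--(6.4), we also get $\Cov[d_v,d_h]\to0$. So $\Var[d_v]\to1-s^2$, and $Y_1\sim N(0,1-s^2)$ by Theorem 6.1. Consequently $Y_3\sim N(0,s^2)$. There are now two cases.

Suppose that $q$ is bounded away from $0$. Apply (5.2) to the weights $h_i\mathbf 1_{|h_i|\le\eps}$, and bound the rest of $\tilde d_h$ by $\sum_{|h_i|>\eps}|h_i|$. By Fatou's lemma, for $t>0$,
\[
s^2t^2/2\le O(t/\eps)+Ct^2\limsup_n\sum_{|h_i|\le\eps}h_i^2 .
\]
Let $t\to\infty$ and then $\eps\to0$. By (6.2), $s=0$.

Suppose that $q\to0$. Fix $\eps$. By (4.4), each cumulant of $\tilde d_{h^\eps}$ changes by $O(k/n)=o(1)$ when $\lambda$ is replaced by the hook $\eta$. By (1.4), its characteristic function then also changes by $o(1)$. On $\eta$, $D(T)$ is a uniform $m$-subset of $[n-1]$. The $o(n)$ indicators on the support of $h$ are therefore within $o(1)$, in total variation, of independent indicators with mean $q$ [DF, Theorem 4]. For small $q$ we have $|1-q+qe^{\mathrm ix}|\ge\exp(-Cq\min(1,x^2))$. Letting $n\to\infty$ and then $\eps\to0$, we obtain
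\[
s^2t^2/2=-\log\big|E[e^{\mathrm itY_3}]\big|\le C\limsup_n\ q\sum_i\min(1,t^2h_i^2).
\]
For every $\eps>0$ the right side is at most $O(\eps^{-2})+Ct^2\limsup_nq\sum_{|h_i|\le\eps}h_i^2$. Let $t\to\infty$ and then $\eps\to0$. Again (6.2) gives $s=0$.
\end{proof}

\begin{thebibliography}{BKS}

\bibitem[AR]{AR} R. M. Adin and Y. Roichman, {\it Descent functions and random Young tableaux}, Combin. Probab. Comput. 10 (2001), 187--201.

\bibitem[Bi]{Bi} P. Biane, {\it Approximate factorization and concentration for characters of symmetric groups}, Internat. Math. Res. Notices (2001), 179--192.

\bibitem[BKS]{BKS} S. C. Billey, M. Konvalinka and J. P. Swanson, {\it Asymptotic normality of the major index on standard tableaux}, Adv. in Appl. Math. 113 (2020), 101972.

\bibitem[Br]{Br} F. Brenti, {\it Unimodal, log-concave and P\'olya frequency sequences in combinatorics}, Mem. Amer. Math. Soc. 81 (1989), no. 413.

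\bibitem[DF]{DF} P. Diaconis and D. Freedman, {\it Finite exchangeable sequences}, Ann. Probab. 8 (1980), 745--764.

\bibitem[DJS]{DJS} H. D\"oring, S. Jansen and K. Schubert, {\it The method of cumulants for the normal approximation}, Probab. Surv. 19 (2022), 185--270.

\bibitem[FS]{FS} V. F\'eray and P. \'Sniady, {\it Asymptotics of characters of symmetric groups related to Stanley character formula}, Ann. of Math. 173 (2011), 887--906.

\bibitem[Fi]{Fi} P. C. Fishburn, {\it A correlational inequality for linear extensions of a poset}, Order 1 (1984), 127--137.

\bibitem[Fr]{Fr} D. A. Freedman, {\it On tail probabilities for martingales}, Ann. Probab. 3 (1975), 100--118.

\bibitem[FV]{FV} S. Friedli and Y. Velenik, {\it Statistical Mechanics of Lattice Systems}, Cambridge Univ. Press, 2017.

\bibitem[Ha]{Ha} J. H\'ajek, {\it Limiting distributions in simple random sampling from a finite population}, Publ. Math. Inst. Hungar. Acad. Sci. 5 (1960), 361--374.

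\bibitem[H]{H} P. A. H\"ast\"o, {\it On descents in standard Young tableaux}, Electron. J. Combin. 7 (2000), R59.

\bibitem[KP]{KP} R. Koteck\'y and D. Preiss, {\it Cluster expansion for abstract polymer models}, Comm. Math. Phys. 103 (1986), 491--498.

\bibitem[LPP]{LPP} T. Lam, A. Postnikov and P. Pylyavskyy, {\it Schur positivity and Schur log-concavity}, Amer. J. Math. 129 (2007), 1611--1622.

\bibitem[MN]{MN} P.-L. M\'eliot and A. Nikeghbali, {\it Asymptotics of the major index of a random standard tableau}, arXiv:2210.13022.

\bibitem[OV]{OV} A. Okounkov and A. Vershik, {\it A new approach to representation theory of symmetric groups}, Selecta Math. 2 (1996), 581--605.

\bibitem[Sn]{Sn} P. \'Sniady, {\it Gaussian fluctuations of characters of symmetric groups and of Young diagrams}, Probab. Theory Related Fields 136 (2006), 263--297.

\bibitem[St]{St} R. P. Stanley, {\it Enumerative Combinatorics, Volume 2}, Cambridge Univ. Press, 1999.

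\end{thebibliography}
\end{document}
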